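\documentclass[11pt]{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Levy}{L\'{e}vy }
\allowdisplaybreaks[4]
\title{Bayesian Prediction in Markov Chain Models:\\
Spectral Gap, Initial State and Infinitesimal Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The next state of a Markov chain on $k$ states is to be predicted from a trajectory of length $n$ under the Kullback--Leibler loss. For stationary chains with $3\le k\lesssim\sqrt n$, Han, Jana and Wu showed that the minimax risk is of order $(k^2/n)\log(n/k^2)$. Their work left open how the risk depends on the spectral gap when $k\ge3$, and whether the rate persists without stationarity.

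We answer both questions. For stationary chains with spectral gap at least $\gamma\le1/4$ and $n\ge k^2$, the minimax risk is of order $(k^2/n)\log\{2+\min(n,1/\gamma)/k^2\}$, with or without reversibility. The parametric rate therefore holds down to $\gamma\asymp k^{-2}$, whereas the earlier sufficient conditions required $\gamma\gg k^{-1}$. One predictor, computable in polynomial time, attains the rate for every $\gamma$.

For an arbitrary initial distribution and $n\ge k^3$, the minimax risk is of order $(k^3/n)\log(2+n/k^3)$. Uniformly consistent prediction then requires $n\gg k^3$ instead of $n\gg k^2$.

The method adapts Komaki's infinitesimal prediction for Gamma processes. Each row of the transition matrix is estimated as a \Levy measure by its posterior mean, and the resulting risk is summed over an interval of sample sizes.
\end{abstract}

\noindent
\Levy measure estimation; minimax risk; nonstationary Markov chain; spectral gap.

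\section{Introduction}

We consider a Markov chain $X_1,X_2,\ldots$ on $[k]=\{1,\ldots,k\}$ with
\[
\Prob(X_1=x_1,\ldots,X_n=x_n)=\nu_{x_1}\prod_{t=1}^{n-1}M_{x_tx_{t+1}}.
\]
Neither the initial distribution $\nu$ nor the transition matrix $M$ is known. We write $M_i$ for the $i$th row of $M$ and $X_s^t=(X_s,\ldots,X_t)$. A predictor $q$ assigns a probability vector $q(\cdot\mid X_1^n)$ to the observed trajectory. Its risk is
\[
R_n(q)=\E\bigl[D\{M_{X_n},q(\cdot\mid X_1^n)\}\bigr],
\]
where $D$ is the Kullback--Leibler divergence. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line, and $\asymp$ denotes equality up to such constants.

For independent observations the problem is classical. Let $Z_1,\ldots,Z_l$ be drawn from $p$, and let $N_j$ be the number of occurrences of $j$. The add-one rule is $q_+(j\mid Z_1^l)=(N_j+1)/(l+k)$. Jensen's inequality and $\E[1/(N_j+1)]\le1/\{(l+1)p_j\}$ give
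\begin{equation}\label{addone}
\E\bigl[D\{p,q_+(\cdot\mid Z_1^l)\}\bigr]
\le\log\E\Bigl[\sum_j\frac{p_j^2(l+k)}{N_j+1}\Bigr]\le\log\frac{l+k}{l+1}.
\end{equation}
A transition matrix has $k(k-1)$ free parameters, which suggests the rate $k^2/n$. However, the sample size available for the row $M_{X_n}$ is random, and it depends on the transitions being estimated.

This dependence changes the rate. For stationary chains with two states, the minimax risk is of order $(\log\log n)/n$ \cite{FOPS16}; see also \cite{HOP18}. Han, Jana and Wu \cite{HJW23} obtained the order $(k^2/n)\log(n/k^2)$ for stationary chains with $3\le k\le c\sqrt n$. Hidden Markov and renewal processes are treated in \cite{HJW24}.

To describe the effect of memory, we consider three minimax risks $\inf_q\sup R_n(q)$, which differ in the range of the supremum.
\begin{itemize}
\item $R_{\rm rev}(n,k,\gamma)$: the chain is stationary, irreducible and reversible, and every eigenvalue of $M$ other than $1$ has modulus at most $1-\gamma$.
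\item $R_{\rm gap}(n,k,\gamma)$: the chain is stationary and irreducible with stationary distribution $\pi$, and
\begin{equation}\label{gap}
\|(I-M)h\|\ge\gamma\|h\|\qquad\text{whenever }\sum_i\pi_ih(i)=0.
\end{equation}
The norm and inner product are those of $L^2(\pi)$. This notion of spectral gap is due to Chatterjee \cite{Chatterjee}.
\item $R_{\rm all}(n,k)$: both $\nu$ and $M$ are arbitrary.
\end{itemize}
The classes are nested, so $R_{\rm rev}\le R_{\rm gap}\le R_{\rm all}$.

The order of $R_{\rm rev}(n,2,\gamma)$ was determined in \cite{HJW23}. For larger $k$, that paper shows that the add-one rule attains $O(k^2/n)$ if $\gamma\ge C(\log k/k)^{1/4}$. It also does so if $k\ge C(\log n)^6$ and $\gamma\ge C\log^2(n+k)/k$. The dependence on $\gamma$ for $k\ge3$ was left undetermined. The same paper notes that its upper bound relies on stationarity, and asks whether its rate extends to nonstationary chains. To our knowledge, both questions have remained open.

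Our approach comes from Komaki's study of the Gamma model \cite{Komaki26}. There, the risk of predicting a later part of a process from an earlier part is written as an integral of infinitesimal prediction risks. The infinitesimal problem is the estimation of a \Levy density, and its Bayes solution is the posterior mean. Related representations for Poisson and normal models appear in \cite{Komaki06,BGX08}.

Both parts of this idea are used here. Treating a row as a \Levy measure removes the constraint that its entries sum to one, so the cost of learning can be charged to individual edges. Summing the risk only from $n/2$ to $n$ removes the logarithmic cost of the early observations.

In Section~2, we construct a predictor and bound its risk for every stationary chain. In Section~3, we determine the orders of $R_{\rm rev}$ and $R_{\rm gap}$, and show that the add-one rule does not attain them. In Section~4, we determine the order of $R_{\rm all}$.

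\section{Infinitesimal prediction and estimation of jump measures}

We use the standard construction of the chain from independent variables $X_1\sim\nu$ and $Z_{i,l}\sim M_i$ $(i\in[k],\ l\ge1)$, in which the $l$th visit to $i$ is followed by the state $Z_{i,l}$ \cite{Billingsley61}. Suppose that each visit is given an independent standard exponential duration. Then the vector counting the successors of $i$, as a function of the time spent in $i$, is a \Levy process. Its \Levy measure puts mass $M_{ij}$ on the $j$th unit vector.

We therefore estimate $M_i$ by a vector $\lambda\in(0,\infty)^k$ whose total mass $|\lambda|$ need not be one. The loss is the discrete form of the loss in \cite{Komaki26}.

\begin{definition}
For $a,b\in[0,\infty)^k$, let
\[
D(a,b)=\sum_jd(a_j,b_j),\qquad d(x,y)=y-x-x\log\frac yx,
\]
where $d(0,y)=y$, and $d(x,0)=\infty$ for $x>0$.
\end{definition}

For probability vectors, $D$ is the usual divergence. The inequality $\log t\le t-1$, applied to $t=\sqrt{y/x}$ and to $t=x/y$, gives
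\begin{equation}\label{dbounds}
(\sqrt x-\sqrt y)^2\le d(x,y)\le\frac{(x-y)^2}{y}.
\end{equation}

Let $\Pi$ be a prior on $(0,\infty)^k$ with finite support. For a list $z=(z_1,\ldots,z_T)$ in which $j$ occurs $N_j$ times, put
\[
w_\Pi(z)=\int\prod_{l=1}^T\bigl(\lambda_{z_l}\ee^{1-|\lambda|}\bigr)\,\Pi(\dd\lambda)
=\ee^{T}\int\prod_j\lambda_j^{N_j}\ee^{-T\lambda_j}\,\Pi(\dd\lambda),
\qquad
q_\Pi(j\mid z)=\frac{w_\Pi(z,j)}{\sum_{j'}w_\Pi(z,j')}.
\]
Thus $q_\Pi(\cdot\mid z)$ is the normalized posterior mean of the \Levy measure, given the jumps $z$ and exposure time $T+1$. Since $x\ee^{1-x}\le1$, we have $\sum_jw_\Pi(z,j)\le w_\Pi(z)$. Hence
\begin{equation}\label{telescope}
\prod_{l=1}^Tq_\Pi(z_l\mid z_1,\ldots,z_{l-1})\ge w_\Pi(z).
\end{equation}

Let $n\ge2$ and $m=\lfloor n/2\rfloor$. Suppose that a prior $\Pi_i$ is chosen for each state $i$ as a function of $X_1^{m+1}$. For $m<s\le2m$, define
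\[
q_s(\cdot\mid X_1^s)=q_{\Pi_i}(\cdot\mid z),
\]
where $i=X_s$ and $z$ lists the successors of the visits to $i$ at times $m+1,\ldots,s-1$. Our predictor applies each $q_s$ to the last $s$ observations and averages the results:
\begin{equation}\label{qbar}
\bar q(\cdot\mid X_1^n)=\frac1m\sum_{s=m+1}^{2m}q_s(\cdot\mid X_{n-s+1}^n).
\end{equation}
Averaging over sample sizes is a device of Yang and Barron \cite{YB99}, and was used for Markov chains in \cite{HJW23}. The following lemma is our version of the integral representation. Its last step is the resolvability argument of \cite{BC91}.

\begin{lemma}\label{lem:rep}
Let the chain be stationary with distribution $\pi$. For each $i$, let $\lambda^{(i)}$ be a nonrandom vector that belongs to the support of $\Pi_i$ almost surely. Then
\[
mR_n(\bar q)\le\sum_i\Bigl\{m\pi_iD(M_i,\lambda^{(i)})+\E\Bigl[\log\frac1{\Pi_i(\{\lambda^{(i)}\})}\Bigr]\Bigr\}.
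\]
\end{lemma}

\begin{proof}
By convexity of $D$ and stationarity,
\[
mR_n(\bar q)\le\sum_{s=m+1}^{2m}\E\bigl[D\{M_{X_s},q_s(\cdot\mid X_1^s)\}\bigr]
=\E\Bigl[\sum_{s=m+1}^{2m}\log\frac{M_{X_sX_{s+1}}}{q_s(X_{s+1}\mid X_1^s)}\Bigr].
\]
Group the terms according to $i=X_s$. Apply \eqref{telescope} to each group, and retain only the atom $\lambda^{(i)}$ in $w_{\Pi_i}$. The group is then at most
\[
\log\frac1{\Pi_i(\{\lambda^{(i)}\})}
+\sum_{s=m+1}^{2m}1_{\{X_s=i\}}\Bigl(\log\frac{M_{iX_{s+1}}}{\lambda^{(i)}_{X_{s+1}}}+|\lambda^{(i)}|-1\Bigr).
\]
Each term of the last sum has expectation $\pi_iD(M_i,\lambda^{(i)})$.
\end{proof}

We now specify the priors. Let $T_i$ be the number of times $t\le m$ with $X_t=i$. Let $\hat M_{ij}$ be the fraction of these visits that are followed by $j$, with $\hat M_{ij}=0$ if $T_i=0$. The prior $\Pi_i$ is the distribution of the vector $\lambda$ generated as follows.
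\begin{enumerate}
\item Draw a scale $S$ from $\{2^r:0\le r\le\lceil\log_2m\rceil\}$ with probability proportional to $\exp\{-|\log(S/(T_i+1))|\}$.
\item Given $S$, draw $u_1,\ldots,u_k$ independently from $\{1,\ldots,\lfloor\sqrt S\rfloor+1\}$, with probabilities proportional to $\{1+|u_j-(S\hat M_{ij})^{1/2}|\}^{-2}$.
\item Set $\lambda_j=u_j^2/S$.
\end{enumerate}
Each normalizing sum is at most $4$. Given $S$, the integral defining $w_{\Pi_i}$ is a product of $k$ sums with $O(\sqrt n)$ terms each. Hence $\bar q$ can be evaluated with polynomially many operations. It depends on no property of the chain other than $k$.

\begin{theorem}\label{thm:oracle}
Let the chain be stationary with distribution $\pi$, and put
\[
\mu_i=m\pi_i,\qquad\varepsilon_i=\Prob(T_i<\mu_i/2).
\]
Then
\[
mR_n(\bar q)\le Ck^2+2\sum_{i,j}\varepsilon_i\log(1+\mu_iM_{ij}).
\]
\end{theorem}

\begin{proof}
Fix $i$ and write $\mu,T,\varepsilon$ for $\mu_i,T_i,\varepsilon_i$. Let $S$ be the smallest power of two with $S\ge\max(1,\mu)$. In Lemma~\ref{lem:rep}, take
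\[
\lambda^{(i)}_j=u_j^2/S,\qquad u_j=\lfloor(SM_{ij})^{1/2}\rfloor+1.
\]
Since $\lambda^{(i)}_j\ge M_{ij}$, \eqref{dbounds} gives
\[
d(M_{ij},\lambda^{(i)}_j)\le4\bigl\{(\lambda^{(i)}_j)^{1/2}-M_{ij}^{1/2}\bigr\}^2\le4/S.
\]
Therefore $\mu D(M_i,\lambda^{(i)})\le4k$.

Put $\xi_j=S(\hat M_{ij}^{1/2}-M_{ij}^{1/2})^2$. The definition of the prior and the inequality $(2+\sqrt\xi)^2\le8+2\xi$ yield
\begin{equation}\label{cost}
\log\frac1{\Pi_i(\{\lambda^{(i)}\})}\le(k+1)\log4+\Bigl|\log\frac S{T+1}\Bigr|+\sum_j\log(8+2\xi_j).
\end{equation}
If $\mu<1$, then $S=1$, $\xi_j\le1$ and $\E[T]<1$. In that case \eqref{cost} has expectation at most $Ck$.

Assume that $\mu\ge1$, so that $\mu\le S<2\mu$, and let $B=\{T<\mu/2\}$. The ratio $S/(T+1)$ is at most $4$ outside $B$, and at most $2\mu$ on $B$. Its reciprocal has mean at most $2$. Hence
\begin{equation}\label{scalecost}
\E\Bigl|\log\frac S{T+1}\Bigr|\le C+\varepsilon\log(1+\mu)\le C+\varepsilon\sum_j\log(1+\mu M_{ij}).
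\end{equation}

Next fix $j$ and write $p=M_{ij}$. If $p=0$, then $\xi_j=0$, so assume $p>0$. Let $F_l$ be the frequency of $j$ among $Z_{i,1},\ldots,Z_{i,l}$. Then $\hat M_{ij}=F_T$ on $\{T\ge1\}$, and $(F_l)$ is a nonnegative reverse martingale with mean $p$. Put $V=\max(1,\sup_lF_l/p)$. Doob's inequalities give
\[
\E\Bigl[\sup_{l\ge\mu/2}(F_l-p)^2\Bigr]\le\frac{8p}\mu,
\qquad
\Prob(V>x)\le\frac1x\quad(x\ge1).
\]
In particular, $\E[\log V]\le1$.

Outside $B$, we have $\xi_j\le2\mu(F_T-p)^2/p$, and so $\E[\xi_j1_{B^c}]\le16$. On $B$, we have $\xi_j\le2\mu pV$, and so
\[
\log(8+2\xi_j)\le\log8+\log V+\log(1+\mu p).
\]
Consequently,
\[
\E[\log(8+2\xi_j)]\le C+\varepsilon\log(1+\mu p).
\]
Substituting this bound and \eqref{scalecost} in \eqref{cost}, and summing over $i$, completes the proof.
\end{proof}

\section{Minimax prediction under a spectral gap}

Theorem~\ref{thm:oracle} assigns a large cost to an edge only if it is used often on average and its initial state may nevertheless be seen rarely. This happens when the visits occur in bursts. We show that a spectral gap limits how many edges can be used repeatedly within a burst.

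\begin{theorem}\label{thm:gap}
For $k\ge3$, $n\ge k^2$ and $0<\gamma\le1/4$,
\[
R_{\rm rev}(n,k,\gamma)\asymp R_{\rm gap}(n,k,\gamma)\asymp
\frac{k^2}n\log\Bigl\{2+\frac{\min(n,1/\gamma)}{k^2}\Bigr\}.
\]
The predictor \eqref{qbar} attains the upper bound simultaneously for all $\gamma$.
\end{theorem}

\begin{proof}
We begin with the upper bound. For a stationary chain and any function $g$,
\[
\sum_{t=1}^m(I-M)g(X_t)=\sum_{t=1}^m\{g(X_{t+1})-Mg(X_t)\}+g(X_1)-g(X_{m+1}).
\]
The terms of the sum on the right are martingale differences. Their second moments are at most $\E[\{g(X_2)-g(X_1)\}^2]=2\langle g,(I-M)g\rangle$. Thus
\begin{equation}\label{martingale}
\Bigl(\E\Bigl[\Bigl\{\sum_{t=1}^m(I-M)g(X_t)\Bigr\}^2\Bigr]\Bigr)^{1/2}
\le\{2m\langle g,(I-M)g\rangle\}^{1/2}+2\|g\|.
\end{equation}

Under \eqref{gap}, every centered $h$ equals $(I-M)g$ for some $g$ with $\|g\|\le\|h\|/\gamma$. If $m\ge1/\gamma$, the right side of \eqref{martingale} is then at most $(\sqrt2+2)(m/\gamma)^{1/2}\|h\|$. The variance of $\sum_{t\le m}h(X_t)$ is also at most $m^2\|h\|^2$. We obtain, as in \cite{Chatterjee},
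\begin{equation}\label{variance}
\Var\Bigl(\sum_{t=1}^mh(X_t)\Bigr)\le m\tau\|h\|^2\qquad\text{for all }h,
\end{equation}
with $\tau=\min(m,12/\gamma)$. The upper bound now follows from Theorem~\ref{thm:oracle} and Lemma~\ref{lem:burst} below.

For the lower bound, we use the random symmetric matrix $A$ of Lemma~\ref{lem:lower} below. First take $K=k$ and $M=A$. This chain is in the reversible class, and the lemma gives
\begin{equation}\label{parametric}
R_{\rm rev}(n,k,\gamma)\ge\frac{ck^2}{n+k^2}\ge\frac{ck^2}{2n}.
\end{equation}

To obtain the logarithm, we modify the construction of \cite{HJW23}, which attaches a slow state to a symmetric chain. Here the rates of entering and leaving that state are different. Put
\[
K=k-1,\qquad L=\min(n-1,\lfloor1/\gamma\rfloor),\qquad a=1/n,\qquad b=1/L.
\]
On $\{0\}\cup[K]$, define
\[
M_{00}=1-a,\qquad M_{0i}=a/K,\qquad M_{i0}=b,\qquad M_{ij}=(1-b)A_{ij}\qquad(i,j\in[K]).
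\]
This chain is reversible. Its stationary distribution is uniform within $[K]$, and $\pi_0=b/(a+b)\ge1/2$. The eigenvalues other than $1$ are $1-a-b$ and $(1-b)$ times the nontrivial eigenvalues of $A$. Their moduli are at most $1-b\le1-\gamma$.

For $1\le t\le L$, let $E_t$ be the event that the first $n-t$ states equal $0$ and the last $t$ states belong to $[K]$. These events are disjoint. Their probabilities do not depend on $A$, and
\[
\Prob(E_t)=\pi_0(1-a)^{n-t-1}a(1-b)^{t-1}\ge\frac1{2\ee^2n}.
\]
Given $E_t$, the last $t$ states form a stationary chain with transition matrix $A$. On $E_t$ we also have
\[
D(M_{X_n},q)\ge(1-b)\,D\bigl(A_{X_n},(q_j/(1-b))_{j\in[K]}\bigr).
\]
Lemma~\ref{lem:lower} shows that every predictor has Bayes risk at least
\[
\frac cn\sum_{t=1}^L\frac{K^2}{t+K^2}\ge\frac{cK^2}n\log\Bigl(1+\frac L{K^2+1}\Bigr).
\]
Since $L\ge\min(n,1/\gamma)/2$, this bound and \eqref{parametric} prove the theorem.
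\end{proof}

The use of a resolvent in the next proof follows Kipnis and Varadhan \cite{KV86}.

\begin{lemma}\label{lem:burst}
If a stationary chain satisfies \eqref{variance} with $1\le\tau\le m$, then
\[
\sum_{i,j}\varepsilon_i\log(1+\mu_iM_{ij})\le2k^2\log\Bigl(13+\frac{17\sqrt\tau}k\Bigr).
\]
\end{lemma}

\begin{proof}
Let
\[
\rho=1-\frac1{2\tau},\qquad G=(I-\rho M)^{-1}=\sum_{t\ge0}\rho^tM^t.
\]
The entries of $G$ are nonnegative, and each row has sum $2\tau$. The strong Markov property at the first visit to $i$ gives $G_{ji}\le G_{ii}$.

Fix $i$. Let $f$ be the indicator of $i$, and let $g=Gf$. Then
\[
\pi_iG_{ii}=\langle g,(I-\rho M)g\rangle=(1-\rho)\|g\|^2+\rho\langle g,(I-M)g\rangle.
\]
Both terms are nonnegative, and $\rho\ge1/2$. Hence
\[
\|g\|^2\le2\tau\pi_iG_{ii}\le2\mu_iG_{ii},\qquad\langle g,(I-M)g\rangle\le2\pi_iG_{ii}.
\]
Now write $f=(I-M)g+(1-\rho)Mg$. Apply \eqref{martingale} to the first term and \eqref{variance} to the second, using $\|Mg\|\le\|g\|$. For $T_i=\sum_{t\le m}f(X_t)$, this gives
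\[
\Var(T_i)^{1/2}\le\bigl(2+2\sqrt2+2^{-1/2}\bigr)(\mu_iG_{ii})^{1/2}\le6(\mu_iG_{ii})^{1/2}.
\]
By Chebyshev's inequality, $\varepsilon_i\mu_i\le144G_{ii}$. Since $\varepsilon_i\le1$, concavity of the logarithm yields
\begin{equation}\label{edge}
\varepsilon_i\log(1+\mu_iM_{ij})\le\log(1+144G_{ii}M_{ij})\le2\log\{1+12(G_{ii}M_{ij})^{1/2}\}.
\end{equation}

It remains to average $(G_{ii}M_{ij})^{1/2}$ over the edges. Put
\[
a_{ij}=M_{ij}(G_{ii}-\rho G_{ji})\ge0.
\]
The identity $G-\rho MG=I$ gives $\sum_ja_{ij}=1$. Moreover, $G_{ii}M_{ij}\le a_{ij}+M_{ij}G_{ji}$. By the Cauchy--Schwarz inequality,
\[
\sum_{i,j}(G_{ii}M_{ij})^{1/2}
\le\sum_{i,j}a_{ij}^{1/2}+\Bigl(\sum_{i,j}M_{ij}\Bigr)^{1/2}\Bigl(\sum_{i,j}G_{ji}\Bigr)^{1/2}
\le k^{3/2}+k\sqrt{2\tau}.
\]
The average over the $k^2$ edges is therefore at most $1+\sqrt{2\tau}/k$. Jensen's inequality applied to \eqref{edge} proves the lemma.
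\end{proof}

For the next lemma, we recall the van Trees inequality \cite{GL95}. Let a real parameter $\theta$ have a continuously differentiable prior density on a compact interval, vanishing at the endpoints and having Fisher information $I_0$. Let the data take finitely many values, with probabilities that are positive and smooth in $\theta$, and with Fisher information at most $I_1$. Then every estimator satisfies $\E[(\hat\theta-\theta)^2]\ge1/(I_0+I_1)$.

\begin{lemma}\label{lem:lower}
Let $K\ge2$. Let $\theta_{ij}$ $(1\le i<j\le K)$ be independent, with density proportional to $(\theta-1/4)^2(3/4-\theta)^2$ on $[1/4,3/4]$. Define a symmetric stochastic matrix $A$ by
\[
A_{ij}=A_{ji}=\theta_{ij}/K\quad(i<j),\qquad A_{ii}=1-\sum_{j\ne i}A_{ij}.
\]
Its nontrivial eigenvalues have modulus at most $3/4$. Suppose that $t\ge1$ and that the data are of one of the following two types.
\begin{enumerate}
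\item[(a)] A stationary chain $Y_1,\ldots,Y_t$ with transition matrix $A$.
\item[(b)] Independent uniform states $Y_1,\ldots,Y_t$, together with conditionally independent successors $J_s\sim A_{Y_s}$ for $s<t$.
\end{enumerate}
Then every estimator $\hat\lambda$ with values in $[0,\infty)^K$ satisfies
\[
\E[D(A_{Y_t},\hat\lambda)]\ge\frac{K^2}{1500(t+K^2)},
\]
where the expectation includes the prior.
\end{lemma}

\begin{proof}
The diagonal entries of $A$ are at least $1/4$, and all entries are at least $1/(4K)$. Thus $A=U/4+3A'/4$, where every entry of $U$ is $1/K$ and $A'$ is symmetric and stochastic. This proves the assertion about the eigenvalues, and also
\begin{equation}\label{doeblin}
(A^s)_{xy}\le1/K+(3/4)^s\qquad(s\ge0).
\end{equation}

The state $Y_t$ is uniform whatever $A$ is, so conditioning on $Y_t=i$ leaves the prior unchanged. Fix $j\ne i$. Let $\theta=KA_{ij}$, and condition also on all the other parameters. A transition from $i$ or $j$ carries Fisher information at most $K^{-2}(4K+4)\le6/K$ about $\theta$. Transitions from other states carry none.

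In case (a), the reversed data form a chain with matrix $A$ started at $i$. By \eqref{doeblin}, it visits each of $i$ and $j$ at most $t/K+4$ times in expectation. The same bound holds in case (b). We may therefore take $I_1=12t/K^2+24$. Direct integration gives $I_0=160$.

Put $\hat\theta=\min(K\hat\lambda_j,1)$. By \eqref{dbounds}, $d(A_{ij},\hat\lambda_j)\ge(\theta-\hat\theta)^2/(4K)$. Applying the van Trees inequality and summing over $j\ne i$, we obtain
\[
\E[D(A_i,\hat\lambda)\mid Y_t=i]\ge\frac{K-1}{4K}\cdot\frac1{12t/K^2+184}\ge\frac{K^2}{1500(t+K^2)}.
\qedhere
\]
\end{proof}

\begin{example} The add-one rule

The threshold $k^{-2}$ cannot be reached by a sharper analysis of the add-one rule applied to the successors of $X_n$. Let $k\ge3$, $K=k-1$ and $K/n\le\gamma\le1/4$. On $\{0\}\cup[K]$, put
\[
M_{00}=1-K/n,\qquad M_{0i}=1/n,\qquad M_{i0}=\gamma,\qquad M_{ii}=1-\gamma.
\]
This chain is reversible with $\pi_0\ge1/2$. Its nontrivial eigenvalues are $1-\gamma$ and $1-\gamma-K/n$.

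Fix $i\in[K]$ and $0\le t<\lfloor1/\gamma\rfloor$. Consider the event that $i$ is first visited at time $n-t$ and is occupied from then until time $n$. Reversing the trajectory from time $n-t-1$ shows that its probability is at least
\[
\pi_0(1-1/n)^{n-1}n^{-1}(1-\gamma)^t\ge\frac1{2\ee^2n}.
\]
On this event, the add-one rule gives mass $1/(t+k)$ to each of $k-2$ impossible successors. Its loss is then at least $(k-2)/(t+k)$. Summing over $i$ and $t$ shows that its risk is at least
\[
\frac{ck^2}n\log\Bigl(1+\frac{\lfloor1/\gamma\rfloor}k\Bigr).
\]
For $\gamma=k^{-2}$ and $n\ge k^3$, this exceeds the minimax rate by a factor of order $\log k$.
\qed
\end{example}

\section{Minimax prediction from an arbitrary initial state}

Stationarity was used in Lemma~\ref{lem:rep} to move a window of observations to the end of the trajectory. Without it, the risk at one prescribed time can be much larger than the average risk over time. The next theorem determines by how much.

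\begin{theorem}\label{thm:all}
For $k\ge3$ and $n\ge k^3$,
\[
R_{\rm all}(n,k)\asymp\frac{k^3}n\log\Bigl(2+\frac n{k^3}\Bigr).
\]
For $k\ge3$ and $2\le n\le k^3$, we have $R_{\rm all}(n,k)\ge c$.
\end{theorem}

\begin{proof}
For the upper bound, put $l_0=\lceil n/k^2\rceil$. Let $T$ be the number of visits to the state $X_n$ before time $n$. If $T\ge l_0$, apply the add-one rule to the first $l_0$ successors of that state. If $T<l_0$, use
\[
\frac1n\sum_{t=0}^{n-1}q_+(\cdot\mid z^{(t)}),
\]
where $z^{(t)}$ lists the successors of that state within the window $X_{n-t}^n$. Define
\[
W_{i,l}=D\{M_i,q_+(\cdot\mid Z_{i,1},\ldots,Z_{i,l})\}.
\]

On $\{T\ge l_0\}$, the loss is at most $\max_iW_{i,l_0}$. By \eqref{addone} and Lemma~\ref{lem:var} below,
\begin{equation}\label{frequent}
\E\bigl[\max_iW_{i,l_0}\bigr]\le\max_i\E[W_{i,l_0}]+\Bigl\{\sum_i\Var(W_{i,l_0})\Bigr\}^{1/2}
\le\frac{12k}{l_0}\le\frac{12k^3}n.
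\end{equation}

To treat $\{T<l_0\}$, start a chain at a fixed state $y$. Consider the loss of the add-one rule after $t$ transitions, replaced by zero if the current state has at least $l_0$ earlier visits. Let $r_t(y)$ be its expectation. Along a trajectory, each pair consisting of the current state and its number of earlier visits occurs at most once. Hence \eqref{addone} gives
\[
\sum_{t\ge0}r_t(y)\le\sum_i\sum_{l<l_0}\E[W_{i,l}]
\le k\log\binom{l_0+k-1}{k-1}\le k^2\log\Bigl\{\ee\Bigl(1+\frac{l_0}k\Bigr)\Bigr\}.
\]
On $\{T<l_0\}$, every list $z^{(t)}$ has fewer than $l_0$ entries. By convexity and the Markov property at time $n-t$, the contribution of this event to the risk is at most
\[
\frac1n\sum_{t=0}^{n-1}\sum_y\Prob(X_{n-t}=y)\,r_t(y)
\le\frac1n\sum_y\sum_{t\ge0}r_t(y)
\le\frac{k^3}n\log\Bigl\{\ee\Bigl(1+\frac{l_0}k\Bigr)\Bigr\}.
\]
Together with \eqref{frequent}, this proves the upper bound.

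We turn to the lower bounds. For $3\le k<12$, they follow from Theorem~\ref{thm:gap} with $\gamma=1/n$ when $n\ge k^3$, and from Lemma~\ref{lem:lower}(a) with $K=k$ when $n\le k^3$.

Assume that $k\ge12$, and put
\[
K=\lfloor k/4\rfloor\ge3,\qquad N=\lceil(n-1)/K\rceil.
\]
We use a long cycle to concentrate the difficulty at prescribed times. A similar device was used for hitting probabilities by Norris, Peres and Zhai \cite{NPZ17}. Take the $4K-2$ states
\[
c_0,\ldots,c_{K-1},\qquad a_1,\ldots,a_K,\qquad b_1,\ldots,b_K,\qquad e_2,\ldots,e_{K-1},
\]
and make the remaining states absorbing. With $A$ as in Lemma~\ref{lem:lower}, the transitions are as follows.
\begin{enumerate}
\item For $r<K-1$, the state $c_r$ moves to $c_{r+1}$. The state $c_{K-1}$ moves to $c_0$ with probability $1-1/N$, and otherwise to a uniformly chosen $a_i$.
\item The state $a_i$ moves to $b_j$ with probability $A_{ij}$, and every $b_j$ moves to $e_2$.
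\item For $r<K-1$, the state $e_r$ moves to $e_{r+1}$. The state $e_{K-1}$ moves to a uniformly chosen $a_i$.
\end{enumerate}
Start the chain at $c_r$ with $r\equiv1-n\pmod K$. The states $a_i$ can then be occupied only at the $N$ times in $\{2,\ldots,n\}$ that are congruent to $n$ modulo $K$.

For $1\le t\le N$, the first such visit occurs at time $n-(t-1)K$ with probability
\[
\frac1N\Bigl(1-\frac1N\Bigr)^{N-t}\ge\frac1{\ee N},
\]
whatever $A$ is. Given this event, the observations are equivalent to data of type (b) in Lemma~\ref{lem:lower}, with $X_n=a_{Y_t}$. Thus every predictor has Bayes risk at least
\begin{equation}\label{periodic}
\frac cN\sum_{t=1}^N\frac{K^2}{t+K^2}\ge\frac{cK^2}N\log\Bigl(1+\frac N{K^2+1}\Bigr).
\end{equation}
If $n\ge k^3$, then $N\asymp n/k$, and \eqref{periodic} has the asserted order. If $n\le k^3$, then $N\le CK^2$, and the left side of \eqref{periodic} is bounded below by a positive constant.
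\end{proof}

The concentration of the add-one loss is studied in \cite{CSS23}. We need only the following variance bound, and include a proof.

\begin{lemma}\label{lem:var}
Let $Z_1,\ldots,Z_l$ be independent draws from a distribution $p$ on $[k]$, where $l\ge1$. Then $W=D\{p,q_+(\cdot\mid Z_1^l)\}$ satisfies $\Var(W)\le110k/l^2$.
\end{lemma}

\begin{proof}
Let $B_j$ count the occurrences of $j$ in $Z_1^{l-1}$. Put $x_j=lp_j$ and $\varphi(B)=\log\{(B+2)/(B+1)\}$. Given $Z_1^{l-1}$, the variable $W$ equals a constant minus $p_{Z_l}\varphi(B_{Z_l})$. The Efron--Stein inequality \cite{ES81} gives
\[
\Var(W)\le l\,\E[\Var(W\mid Z_1^{l-1})]\le\frac1{l^2}\sum_jx_j\E[\{x_j\varphi(B_j)-1\}^2].
\]
It suffices to bound each term of the last sum by $110$. We drop the index $j$. If $x\le1$, the term is at most $1$.

Let $x>1$. The binomial distribution of $B$ gives
\[
\E[(B+1)^{-4}]\le24\,\E\Bigl[\frac{B!}{(B+4)!}\Bigr]\le\frac{24}{x^4},
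\qquad
\E[(B+1-x)^4]\le8(3x^2+x+1)\le40x^2.
\]
Moreover,
\[
|x\varphi(B)-1|\le\frac{|B+1-x|}{B+1}+\frac x{(B+1)^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\E[\{x\varphi(B)-1\}^2]\le\frac{2\sqrt{960}}x+\frac{48}{x^2}\le\frac{110}x.
\qedhere
\]
\end{proof}

The chain in the lower bound is reducible and periodic, but this is not essential. For fixed $n$ and $q$, the risk is lower semicontinuous in $M$. Its supremum over matrices with positive entries therefore equals its supremum over all stochastic matrices. Hence Theorem~\ref{thm:all} also holds for irreducible aperiodic chains.

\section{Conclusion}

We have determined the order of the minimax Kullback--Leibler prediction risk for Markov chains in two settings left open in \cite{HJW23}.

For stationary chains with $k\ge3$, $n\ge k^2$ and $\gamma\le1/4$, the rate $k^2/n$ holds exactly when $\min(n,1/\gamma)=O(k^2)$. Beyond that point the risk grows logarithmically, and reversibility does not affect its order. Estimating rows as \Levy measures reduces the upper bound to a count of the edges used repeatedly in a burst of visits.

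For an arbitrary initial state, the stationary rate fails. The minimax risk tends to zero if and only if $n/k^3\to\infty$, and its order in that range is $(k^3/n)\log(2+n/k^3)$.

We have not determined the leading constants, the behavior as $\gamma$ approaches one, or the rate for reversible chains started away from stationarity.

\end{document}
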